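\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\varepsilon}

\title[The boundary layer of the sandpile identity]{The boundary layer of the sandpile identity element on an ellipse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a positive definite, maximal integer superharmonic matrix. Melchionna proved that the sandpile identity on the lattice ellipse $\{\frac12x^TAx<k\}$ follows a periodic pattern outside a fraction $O(k^{-1/4})$ of the sites. We reduce this fraction to $O(k^{-2/7})$ and prove that the exponent $2/7$ is attained whenever $A$ has trace $3$. For every $A$ the fraction is at least $k^{-1/3-o(1)}$, although at a macroscopic distance from the boundary it is $O(k^{-1/2})$.
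\end{abstract}

\maketitle

\section{Introduction}

In the abelian sandpile model of Bak, Tang and Wiesenfeld, each site of a finite set $E\subset\Z^2$ holds some number of grains. A site with four or more grains topples by passing one grain to each neighbor, and grains that leave $E$ are discarded. Repeated toppling ends in a stable configuration, which does not depend on the order of the moves. The stable configurations that can be reached from every other one by adding sand and toppling are called \emph{recurrent}. They form a group under addition followed by stabilization, and we write $e$ for its identity element.

This paper concerns $e$ on the sets
\[
E=\{x\in\Z^2:\tfrac12(x-p)^TA(x-p)<k\},
\]
where $p\in\R^2$ and $A$ is a positive definite member of the set $\Gamma^+$ of maximal integer superharmonic matrices. Levine, Pegden and Smart \cite{LPS} attached a biperiodic pattern to each such matrix. A site is \emph{$r$-good} if, within distance $r$ of it, the odometer of $e$ agrees with an odometer of this pattern (Definition \ref{def:good}). Otherwise it is \emph{$r$-bad}. Among the sites at distance at least $r$ from the boundary, let $f(k,r)$ be the fraction that are $r$-bad. Using the stability theory of Pegden and Smart \cite{PS}, Melchionna \cite[Theorem 4.3]{Mel} proved that
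\[
f(k,r)=O(rk^{-1/4})\qquad\text{for } C_A\le r=o(k^{1/4}).
\]
We know of no later improvement, and of no lower bound. The defects seen in simulations look one-dimensional, which might suggest the rate $k^{-1/2}$. We prove that rate away from the boundary, but show that it fails on the whole ellipse for every $A$. The following is a short form of Theorems \ref{thm:upper} and \ref{thm:lower}.

\begin{theorem*}
Let $A\in\Gamma^+$ be positive definite. For all large $k$ and all $r\ge1$,
\[
f(k,r)\le C_A\,r^{4/7}k^{-2/7}.
\]
If $r$ is a sufficiently large constant, then $f(k,r)\ge k^{-1/3-o(1)}$. If moreover $\Tr A=3$, then $f(k,r)\ge c_Ak^{-2/7}$.
\end{theorem*}

Thus $2/7$ is the best exponent valid for all $A$. For example, on the ellipse $2x_1^2+x_2^2<2k$ the number of sites where $e$ has fewer than three grains is of order exactly $k^{5/7}$. The range of radii for which $f\to0$ also grows, from $r=o(k^{1/4})$ to $r=o(k^{1/2})$.

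Here is an informal account of the exponent. Put $R=\sqrt k$. Where the normal to the ellipse is parallel to a primitive vector $m\in\Z^2$, the lattice boundary has flat pieces of length about $\ell=\sqrt{R/|m|}$. They can raise the odometer by about $\ell^2$. Away from the boundary the error in the odometer is nearly concave, so this disturbance spreads over a whole cap of depth $\ell$ and length $\sqrt{R\ell}$. The caps begin to cover the boundary when $|m|\approx R^{1/7}$, and they then form a layer of width $R^{3/7}$.

Several ingredients come from earlier work. We use the touching lemma of \cite{PS}, and Lemma \ref{lem:stab} refines the touching map argument of that paper. Concave piecewise affine functions also underlie the tropical description of defects by Kalinin and Shkolnikov \cite{KS}. Comparing with half-planes and sorting normals by rational approximation is a familiar method in the homogenization of oscillating boundary data \cite{GM,Fel}. Kennedy \cite{Ken} discusses the direction-dependent boundary correction for simple random walk, and the overshoot formula \eqref{eq:sieg} is due to Siegmund \cite{Sie}. For recent progress on the identity element of a square, see Kaiser \cite{Kai}.

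Section 2 collects the results that we quote. Section 3 sets up the boundary value problem and a linear model of it in a half-plane. Section 4 proves the theorems, and Section 5 lists what remains open.

\section{Preliminaries}

Throughout, $c$ and $C$ are positive constants that depend only on $A$ and may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$. The open Euclidean ball is $B_r(x)$, and statements about a lattice function on a subset of $\R^2$ refer to the lattice points of that subset. For $X\subset\Z^2$, the outer vertex boundary is $\partial X$. We put $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$ and $\hat m=m/|m|$, and $\nu^\perp$ is the rotation of $\nu$ by a right angle.

\subsection{Recurrent functions}

A function $u:\Z^2\to\Z$ is \emph{recurrent in $X$} if $\Delta u$ is a recurrent sandpile on every finite subset of $X$. In particular $0\le\Delta u\le3$ on $X$. Recurrence is equivalent to a maximum principle, which we use in the following form.

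\begin{proposition}[{\cite[Proposition 5]{Mel}}]\label{prop:comp}
Let $u$ be recurrent in a finite set $Y$, and let $u'$ be integer-valued with $\Delta u'\le3$ on $Y$. If $u\le u'$ on $\partial Y$, then $u\le u'$ on $Y$.
\end{proposition}

\subsection{Integer superharmonic matrices}

A symmetric matrix $A$ is \emph{integer superharmonic} if some $u:\Z^2\to\Z$ satisfies $\Delta u\le 3$ and $u(x)=\frac12x^TAx+o(|x|^2)$. These matrices are described in \cite{LPS} by cones over the circles of an Apollonian packing, and $\Gamma^+$ is the set of peaks of the cones. The peak over a circle with center $(a,b)$ and radius $\rho\le1$ has $A_{11}-A_{22}=a$, $2A_{12}=b$ and $\Tr A=2+\rho$. The unit circles give the matrices of trace $3$, such as
$\left(\begin{smallmatrix}2&0\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.

\begin{proposition}[\cite{LPS}; see {\cite[Proposition 8]{PS}}]\label{prop:LPS}
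For each $A\in\Gamma^+$ there are a lattice $\Lambda\subset\Z^2$ of rank two and a function $o_A$, recurrent in $\Z^2$, such that $o_A(x)-\frac12x^TAx$ is the sum of an affine function and a $\Lambda$-periodic function.
\end{proposition}

The pattern of $A$ is $\Delta o_A$. A \emph{translate} is a function $x\mapsto o_A(x+y)+z\cdot x+j$ with $y,z\in\Z^2$ and $j\in\Z$. Every translate has the properties of $o_A$ stated in Proposition \ref{prop:LPS}. The difference of two translates is therefore $\xi\cdot x$ plus a $\Lambda$-periodic function. Since the difference is integer-valued, its \emph{slope} $\xi$ lies in the dual lattice $\Lambda^*$.

Fix a basis $b_1,b_2$ of $\Lambda$. Fix also $r_0\ge2(|b_1|+|b_2|)$ so large that two translates agreeing on a ball of radius $r_0/2$ are equal, and that
\begin{equation}\label{eq:r0}
|x\cdot b_i|\le\tfrac12|b_i|^2\ \text{ for } i=1,2\quad\Longrightarrow\quad |x|\le r_0 .
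\end{equation}

The next statement is the touching lemma of Pegden and Smart, with their radius $R$ written as $|V|\sqrt N$.

\begin{proposition}[{\cite[Lemma 14]{PS}}]\label{prop:touch}
There is $C_1=C_1(A)$ with the following property. Let $N\ge C_1$, $x\in\Z^2$ and $y\in\R^2$, and let $\tilde o$ be a translate. Suppose that $u$ is recurrent in $B_{C_1\sqrt N}(x)$ and that $x$ minimizes $u-\tilde o+|\cdot-y|^2/2N$ over this ball. Then $u$ agrees with some translate on $B_{\sqrt N/C_1}(x)$.
\end{proposition}

\subsection{Random walk estimates}

Let $X_j$ be simple random walk started at $x$. If $\tau$ is its exit time from a finite set with Green's function $\mathcal G$, then every function $h$ satisfies
\begin{equation}\label{eq:green}
h(x)=\Ex\,h(X_\tau)-\tfrac14\sum_y\mathcal G(x,y)\Delta h(y),\qquad \sum_y\mathcal G(x,y)=\Ex\tau .
\end{equation}

\begin{proposition}\label{prop:rw}
Let $D\ge4$.
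\begin{enumerate}
\item[(a)] If $|h|\le M$ and $|\Delta h|\le b$ on $B_D(x)$, then $|h(y)-h(x)|\le C(M/D+bD)$ for $y\sim x$.
\item[(b)] For any subset of $B_D(x)$, both $\Ex\tau$ and $\sum_y\mathcal G(x,y)^2$ are at most $CD^2$.
\item[(c)] Let $|\nu|=1$ and $t\ge0$. The probability that the walk leaves $B_D(x)$ no later than the first time that $\nu\cdot(X_j-x)\ge t$ is at most $C(t+1)/D$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $b=0$, part (a) is \cite[Theorem 6.3.8]{LL}. In general, first subtract the convolution of $\frac14\mathbf 1_{B_D(x)}\Delta h$ with the potential kernel, whose differences at $z$ are $O(1/(1+|z|))$ \cite[Corollary 4.4.5]{LL}. Part (b) follows from $\mathcal G(x,y)\le C\log(4D/(1+|x-y|))$; see \cite[Section 6.3]{LL}.

For (c), assume $t+1\le D/2$, and put $s=t+1-\nu\cdot(X_j-x)$ and $\sigma=\nu^\perp\cdot(X_j-x)$. The martingale $\sigma^2+s(4D-s)$ starts below $4D(t+1)$. Up to the earlier of the two stopping times it is at least $\sigma^2+s^2$, which is at least $D^2/4$ outside the ball.
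\end{proof}

\section{The Sandpile Boundary Value Problem}

Fix a positive definite $A\in\Gamma^+$ and a center $p\in\R^2$. We always assume that $k$ is large in terms of $A$, and we put
\[
R=\sqrt k,\qquad q(x)=\tfrac12(x-p)^TA(x-p)-k,\qquad \tilde E=\{q<0\}\subset\R^2,\qquad E=\tilde E\cap\Z^2 .
\]
The identity is the recurrent configuration that is equivalent to zero. Hence there is a unique $v:\Z^2\to\Z$ with
\[
\Delta v=e\ \text{ on }E,\qquad v=0\ \text{ off }E,
\]
and $v$ is recurrent in $E$. This is the odometer of \cite[Section 3]{Mel}. It is subharmonic in $E$, so $v\le0$. We study the error
\[
w=v-q,\qquad\text{which satisfies }|\Delta w|\le3\text{ on }E.
\]

Let $l$ be affine and $x_0\in\R^2$. Rounding a slope and a constant to integers, we find a translate $\tilde o$ with
\begin{equation}\label{eq:round}
|\tilde o(x)-q(x)-l(x)|\le|x-x_0|+C_0\qquad(x\in\Z^2),
\end{equation}
where $C_0=C_0(A)$. Take $l=0$ and $x_0=p$. Since $|q|\le CR$ on $\partial E$, Proposition \ref{prop:comp}, used in both directions, gives
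\begin{equation}\label{eq:crude}
|w|\le CR\quad\text{on }E .
\end{equation}
Up to the constant, this is \cite[Lemma 4.4]{Mel}. We will identify the term of order $R$ in $w$ near the boundary.

Let $\omega(\theta)=\sqrt2A^{-1/2}(\cos\theta,\sin\theta)$. Define the \emph{depth} $d(x)\le R$ and the \emph{angle} $\theta(x)$ by
\[
x=p+(R-d(x))\,\omega(\theta(x)).
\]
The function $d$ is Lipschitz, and $d(x)\asymp\dist(x,\partial\tilde E)\asymp-q(x)/R$ in $\tilde E$. Put
\[
\zeta_\theta=p+R\omega(\theta),\quad \gamma_\theta=|\nabla q(\zeta_\theta)|\asymp R,\quad n_\theta=\nabla q(\zeta_\theta)/\gamma_\theta,
\]
\[
t_\theta(x)=R-(R-d(x))\cos(\theta(x)-\theta).
\]
The map $\theta\mapsto n_\theta$ is bi-Lipschitz, where differences of angles are measured in $\R/2\pi\Z$. The function $t_\theta$ is affine. It vanishes on the tangent line at $\zeta_\theta$, is positive in $\tilde E$, and equals $d$ on the ray of angle $\theta$.

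We now describe the half-plane model. For a unit vector $\nu$ let $S_j=\nu\cdot X_j$, where $X_0=0$. Define
\[
U_\nu(t)=\Ex S_{\tau_t},\qquad \tau_t=\min\{j\ge0:S_j\ge t\},\qquad F_\nu(t)=U_\nu(t)-t .
\]
The function $U_\nu$ is nondecreasing and vanishes for $t\le0$. For $t\ge0$, the mean overshoot $F_\nu(t)$ lies in $[0,1]$. Conditioning on the first step shows that $U_\nu(t\pm\nu\cdot x)$ and $F_\nu(t\pm\nu\cdot x)$ are harmonic in $x$ wherever the argument is positive.

Let $Z\in(0,1]$ be the first positive value of $S_j$, and put $\kappa(\nu)=\Ex Z^2/2\Ex Z$. By Wald's identity, $U_\nu(t)=\Ex Z\sum_{i\ge0}\mathbb P(Z_1+\dots+Z_i<t)$, where the $Z_i$ are independent copies of $Z$. Therefore
\begin{equation}\label{eq:abel}
s\int_0^\infty\exp(-st)F_\nu(t)\,dt=\frac{\Ex Z}{1-\Ex\exp(-sZ)}-\frac1s\longrightarrow\kappa(\nu)\qquad(s\downarrow0).
\end{equation}

\begin{proposition}\label{prop:holder}
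$|\kappa(\nu)-\kappa(\nu')|\le C|\nu-\nu'|^{3/4}$.
\end{proposition}

\begin{proof}
Let $\Psi(\xi)=(\sin^2(\xi_1/2)+\sin^2(\xi_2/2))^{1/2}$. One coordinate of $\nu$ has size at least $1/\sqrt2$, so
\begin{equation}\label{eq:psi}
\int_T^{T+1}\Psi(\xi+t\nu)^{-3/4}\,dt\le C\qquad\text{for all }T,\ \xi,\ \nu .
\end{equation}
We first derive Siegmund's formula
\begin{equation}\label{eq:sieg}
\kappa(\nu)=-\frac2\pi\int_0^\infty\log\frac{2\Psi(t\nu)}{t}\,\frac{dt}{t^2},
\end{equation}
since we need it for every $\nu$, rational or not. The Spitzer--Baxter identity \cite[XVIII.3]{Fe} states that for $s>0$,
\[
\log\big(1-\Ex\exp(-sZ)\big)=-\sum_{j\ge1}j^{-1}\,\Ex[\exp(-sS_j);\,S_j>0].
\]
Let $P_s(t)=s/(\pi(s^2+t^2))$, and let $\varphi$ be the characteristic function of $S_1$. By symmetry, the expectation on the right is $\frac12\int P_s\varphi^j-\frac12\mathbb P(S_j=0)$. We have $1-\varphi(t)=\Psi(t\nu)^2$ and $1+\varphi(t)=\Psi((\pi,\pi)+t\nu)^2$, so \eqref{eq:psi} allows us to sum under the integral. Since $\int P_s(t)\log|t|\,dt=\log s$, we obtain
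\[
\log\frac{1-\Ex\exp(-sZ)}{s}=\int_\R P_s(t)\log\frac{2\Psi(t\nu)}{|t|}\,dt+\text{const},
\]
with a constant independent of $s$. The left side is $\log\Ex Z-\kappa(\nu)s+O(s^2)$, and the logarithm on the right is $O(t^2)$ near $0$. Comparing the terms of order $s$, by dominated convergence, gives \eqref{eq:sieg}.

For $t\le1$ the integrand in \eqref{eq:sieg} is smooth in $(t,\nu)$. For $t\ge1$ we use that $\Psi$ is Lipschitz and that $\log(1+a)\le Ca^{3/4}$:
\[
|\log\Psi(t\nu)-\log\Psi(t\nu')|\le C(t|\nu-\nu'|)^{3/4}\big(\Psi(t\nu)^{-3/4}+\Psi(t\nu')^{-3/4}\big).
\]
Now divide by $t^2$ and integrate, using \eqref{eq:psi}.
\end{proof}

Let $\psi(s)=s-\lceil s\rceil+\frac12$ be the sawtooth function.

\begin{proposition}\label{prop:renew}
Let $m\in\Z^2$ be primitive and let $t\ge1$.
\begin{enumerate}
\item[(a)] If $|\nu-\hat m|\le4/|m|^2$, then $|F_\nu(t)-\kappa(\nu)|\le C/|m|+C\exp(-ct/|m|)$.
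\item[(b)] $F_{\hat m}(t)=\kappa(\hat m)-\psi(|m|t)/|m|+O(\exp(-ct/|m|))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may assume $|m|\ge10$. Let $\Omega(t)$ be the oscillation of $F_\nu$ on $[t,\infty)$. By optional stopping, it equals the oscillation on $[t,t+1]$. Let $K$ be a large constant and let $t_1,t_2\in[t+K|m|,t+K|m|+1]$. Put $j=\lceil|m|(t_1-t_2)\rceil+8$. Since $m$ is primitive, there is $y\in\Z^2$ with $m\cdot y=j$. After subtracting a multiple of $m^\perp$ we have $|y|\le2|m|$. Then $|\nu\cdot y-j/|m||\le8/|m|$, and so
\[
0\le t_2+\nu\cdot y-t_1\le17/|m| .
\]
As $U_\nu$ is nondecreasing, $F_\nu(t_1)\le F_\nu(t_2+\nu\cdot y)+17/|m|$.

The function $x\mapsto F_\nu(t_2+\nu\cdot x)$ is harmonic on $B_{K|m|}(0)$, with oscillation at most $\Omega(t)$. By Proposition \ref{prop:rw}(a), its values at $0$ and $y$ differ by at most $C\Omega(t)/K\le\Omega(t)/2$. Thus
\[
\Omega(t+K|m|)\le\tfrac12\Omega(t)+17/|m| .
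\]
Iterate this inequality, and note that $|F_\nu(t)-\kappa(\nu)|\le\Omega(t)$ by \eqref{eq:abel}.

(b) Now the walk lives on $|m|^{-1}\Z$. Repeat the argument for the restriction of $F_{\hat m}$ to this set, with $j=|m|(t_1-t_2)$. The error $17/|m|$ disappears, so the restriction converges at the rate $\exp(-ct/|m|)$. Since $U_{\hat m}(t)$ depends only on $\lceil|m|t\rceil$, (b) holds with some constant in place of $\kappa(\hat m)$. As $\psi$ has mean zero, \eqref{eq:abel} identifies the constant.
\end{proof}

\section{Main results}

We use the notion of goodness from \cite[Definition 4.2]{Mel}.

\begin{definition}\label{def:good}
A point $x\in\Z^2$ is \emph{$r$-good} for $u:\Z^2\to\Z$ if $u$ agrees with a translate on $B_r(x)$, and \emph{$r$-bad} otherwise. When no function is named, $u=v$. Let
\[
G_L=\{x\in E:\dist(x,\partial\tilde E)\ge L\},
\]
and let $f(k,r)$ be the fraction of the points of $G_r$ that are $r$-bad (zero if $G_r$ is empty).
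\end{definition}

\begin{theorem}\label{thm:upper}
Let $A\in\Gamma^+$ be positive definite. For all $p\in\R^2$, all large $k$ and all $r\ge1$,
\[
f(k,r)\le C\,r^{4/7}k^{-2/7}.
\]
Moreover, for every $L\ge r$, at most $Crk^{7/8}L^{-3/4}$ points of $G_L$ are $r$-bad.
\end{theorem}

When $L$ is a fixed multiple of $\sqrt k$, the last bound is $O(r\sqrt k)$. This is the size of the $r$-neighborhood of a curve of length $O(\sqrt k)$.

\begin{theorem}\label{thm:lower}
Let $A\in\Gamma^+$ be positive definite and let $p\in\R^2$.
\begin{enumerate}
\item[(a)] If $\Tr A=3$, then for all large $k$,
\[
ck^{5/7}\le\#\{x\in E:e(x)\ne3\}\le Ck^{5/7},
\]
and $f(k,r)\ge ck^{-2/7}$ for $2\le r\le k^{1/7}$.
\item[(b)] For any trace and any $\ep>0$, we have $f(k,r)\ge k^{-1/3-\ep}$ whenever $k\ge k_0(A,\ep)$ and $r_0\le r\le k^{1/7}$.
\end{enumerate}
\end{theorem}

The upper bound is proved in two stages. Lemma \ref{lem:stab} bounds the number of bad points in a ball by the size of the odometer error there. Lemmas \ref{lem:shell}--\ref{lem:avg} show that at depth $D$ this error is on average $O(R^{3/4}D^{1/4})$, in place of the $O(R)$ given by \eqref{eq:crude}.

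For an error of size $M$ on a ball of radius $D$, \cite[Theorem 10]{PS} allows $O(rD\sqrt M)$ bad points. In the interior of the ball, this can be reduced to $O(rM)$.

\begin{lemma}\label{lem:stab}
There is $C_2=C_2(A)$ with the following property. Let $1\le r\le D$ and $x_0\in\R^2$. Suppose that $u$ is recurrent in $B_{C_2D}(x_0)$ and that $|u-\tilde o|\le M$ there, for some translate $\tilde o$. Then at most $CrM$ points of $B_D(x_0)$ are $r$-bad for $u$.
\end{lemma}

\begin{proof}
Balls without a named center are centered at $x_0$. Fix an integer $N\ge C_1$ with $\sqrt N\ge2C_1r_0$ and $N\Lambda^*\subset\Lambda$. The claim is trivial if $M<1$ or $M\ge cD^2$. So assume that $1\le M\le cD^2$ with $c$ small, which makes $D$ large. Put $D'=C_2D/4$ and $h=u-\tilde o$.

\emph{Step 1: at most $CM$ points of $\Lambda\cap B_{D'}$ are $r_0$-bad.} For $y\in\Lambda\cap B_{4D'}$ let
\[
\phi(y)=\min_{x\in B_{4D'}}\Big(h(x)+\frac{|x-y|^2}{2N}\Big),
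\]
so that $|\phi|\le M$. For $y\in\Lambda\cap B_{2D'}$ choose a minimizer $x_y$. Then $|x_y-y|\le2\sqrt{NM}\le D'$. By Proposition \ref{prop:touch}, $u$ agrees on $B_{2r_0}(x_y)$ with a translate $o_y$. Let $\xi_y\in\Lambda^*$ be the slope of $o_y-\tilde o$. Then
\begin{equation}\label{eq:slope}
h(x_y\pm b_i)=h(x_y)\pm\xi_y\cdot b_i .
\end{equation}

Define $\Phi(y)=y-N\xi_y\in\Lambda$. Comparing the minimizer $x_y$ with $x_y\pm b_i$ gives $|(x_y-\Phi(y))\cdot b_i|\le|b_i|^2/2$. By \eqref{eq:r0}, $u=o_y$ on $B_{r_0}(\Phi(y))$. In particular $\Phi(y)$ is $r_0$-good. Also $\Phi(y)$ determines $o_y$, hence $\xi_y$, hence $y$. So $\Phi$ is injective.

Next use $x_y\pm b_i$ as a competitor in the definition of $\phi(y\pm b_i)$. By \eqref{eq:slope},
\[
\phi(y\pm b_i)\le\phi(y)\pm\xi_y\cdot b_i\qquad(y\in\Lambda\cap B_{2D'}).
\]
Thus $\phi$ is concave along lattice lines of direction $b_i$ in $B_{2D'}$. For $y\in\Lambda\cap B_{D'}$ and integers $|j|\le D'/|b_i|$, it follows that $\phi(y+jb_i)\le\phi(y)+j\,\xi_y\cdot b_i$. Since $|\phi|\le M$, we get $|\xi_y|\le CM/D'$.

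So $\Phi$ moves each point of $\Lambda\cap B_{D'}$ by at most $\delta=CM/D'$. If $\delta<1$, then $\Phi$ fixes these points and all of them are $r_0$-good. Otherwise $\Phi$ maps $\Lambda\cap B_{D'-\delta}$ injectively to $r_0$-good points of $\Lambda\cap B_{D'}$. The number of $r_0$-bad ones is then at most $\#(\Lambda\cap B_{D'}\setminus B_{D'-\delta})\le CD'\delta\le CM$.

\emph{Step 2: general $r$.} Let $x\in B_D$ be $r$-bad, and let $y_0$ be a nearest point of $\Lambda$. Consider the disjoint circuits
\[
\mathcal C_j=\{y_0+i_1b_1+i_2b_2:\ i_1,i_2\in\Z,\ \max(|i_1|,|i_2|)=j\},\qquad Kr\le j\le2Kr .
\]
Choose $K=K(A)$ so that the convex hull of each contains $B_r(x)$, and then $C_2$ so that all of them lie in $B_{D'}$. Suppose that every point of some $\mathcal C_j$ is $r_0$-good. The translates at consecutive points agree on a ball of radius $r_0/2$, so they are all equal. Then $u$ agrees with one translate on the outer boundary of the hull of $\mathcal C_j$. By Proposition \ref{prop:comp} it does so on the whole hull, which is impossible because $x$ is $r$-bad.

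Hence at least $cr$ of the points counted in Step 1 lie within distance $Cr$ of $x$. Each of those points is within distance $Cr$ of at most $Cr^2$ sites. So there are at most $CM\cdot r^2/r$ choices of $x$.
\end{proof}

We next compute $w$ on a curve slightly inside the ellipse. Let
\[
E'=\{x\in E:d(x)>R^{1/4}\},\qquad g(\theta)=-\gamma_\theta\,\kappa(n_\theta).
\]
By Proposition \ref{prop:holder},
\begin{equation}\label{eq:g}
|g(\theta)-g(\theta')|\le CR|\theta-\theta'|^{3/4}.
\end{equation}

\begin{lemma}\label{lem:shell}
Let $x\in\partial E'$, and put $\gamma=|\nabla q(x)|$, $n=n_{\theta(x)}$ and $t=-q(x)/\gamma\asymp R^{1/4}$. Let $\nu$ be a unit vector with $|\nu-n|\le R^{-1/2}$. Then there is $\beta\asymp R^{-1/6}+R^{5/12}|\nu-n|$ such that
\[
-\gamma F_\nu(t+\beta)-CR\beta\le w(x)\le-\gamma F_\nu(t-\beta)+CR\beta .
\]
\end{lemma}

\begin{proof}
Let $L=R^{5/12}$ and $s(y)=t-\nu\cdot(y-x)$. Since $\nabla q(x)=\gamma n$, we have $|q/\gamma+s|\le\beta$ on $B_{L+1}(x)$, where $\beta=C(L^2/R+L|\nu-n|)\le1$. Within this ball, therefore,
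\[
\{s>\beta\}\subset E\subset\{s>-\beta\}.
\]
Put $h_\pm=-v-\gamma U_\nu(s\pm\beta)$. Then $|h_\pm|\le CR$ on $B_{L+1}(x)$. On $E$ this follows from \eqref{eq:crude}, and off $E$ it follows from $v=0$ and $s\le\beta$.

On $E\cap B_L(x)$ we have $|\Delta h_+|\le3$, and $h_+\le0$ off $E$. By \eqref{eq:green} and Proposition \ref{prop:rw}(b),(c),
\[
h_+(x)\le CL^2+CRt/L\le CR^{5/6}.
\]
On $\{s>\beta\}\cap B_L(x)$ we have $|\Delta h_-|\le3$, and $h_-=-v\ge0$ where $s\le\beta$. In the same way, $h_-(x)\ge-CR^{5/6}$. Finally use $w(x)=v(x)+\gamma t$ and $R^{5/6}\le CR\beta$.
\end{proof}

By Minkowski's theorem, the rectangle $\{|x\cdot n_\theta|\le R^{1/6},\ |x\cdot n_\theta^\perp|\le R^{-1/6}\}$ contains a primitive vector $m=m(\theta)$ with $m\cdot n_\theta\ge0$. It satisfies
\begin{equation}\label{eq:dir}
|m|\le2R^{1/6},\qquad|n_\theta-\hat m|\le\frac{2}{R^{1/6}|m|}\le\frac4{|m|^2}.
\end{equation}
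Apply Lemma \ref{lem:shell} with $\nu=n$, and then Proposition \ref{prop:renew}(a). Here $t/|m|\ge cR^{1/12}$ and $\gamma=\gamma_{\theta(x)}+O(R^{1/4})$, so
\begin{equation}\label{eq:shell}
|w(x)-g(\theta(x))|\le\frac{CR}{|m(\theta(x))|}\qquad(x\in\partial E').
\end{equation}
To carry this estimate inward, define for $D>0$
\[
M(\theta,D)=R\,\sup_{\theta'}\frac{|m(\theta')|^{-1}+|\theta-\theta'|^{3/4}}{1+R|\theta-\theta'|^2/D}.
\]
This is continuous in $\theta$. Taking $|\theta-\theta'|=\sqrt{D/R}$ shows that $M(\theta,D)\ge D/2$ when $D\le R$.

\begin{lemma}\label{lem:cap}
For all $\theta$, all $D>0$ and all $x\in E'\cup\partial E'$,
\[
|w(x)-g(\theta)|\le CM(\theta,D)\,\big(1+t_\theta(x)/D\big).
\]
\end{lemma}

\begin{proof}
Let $x\in\partial E'$ have angle $\theta'$. Then $t_\theta(x)\ge cR|\theta-\theta'|^2$ and $|x-\zeta_\theta|\le CR|\theta-\theta'|+CR^{1/4}$. By \eqref{eq:g}, \eqref{eq:dir} and \eqref{eq:shell}, the affine function $l=CM(\theta,D)(1+t_\theta/D)$, with $C$ large, satisfies
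\begin{equation}\label{eq:barrier}
|w(x)-g(\theta)|+|x-\zeta_\theta|+C_0\le l(x)\qquad(x\in\partial E').
\end{equation}
By \eqref{eq:round}, there are translates $o_\pm$ that differ from $q+g(\theta)\pm l$ by at most $|x-\zeta_\theta|+C_0$. Then $o_-\le v\le o_+$ on $\partial E'$, and by Proposition \ref{prop:comp} also on $E'$. Hence $|w-g(\theta)|\le l+|x-\zeta_\theta|+C_0$ on $E'$. The inequality $|x-\zeta_\theta|+C_0\le l(x)$ from \eqref{eq:barrier} extends to the convex hull of $\partial E'$, which contains $E'$. So $|w-g(\theta)|\le2l$.
\end{proof}

\begin{lemma}\label{lem:avg}
If $R^{2/5}\le D\le R$, then $\int_0^{2\pi}M(\theta,D)\,d\theta\le CR^{3/4}D^{1/4}$.
\end{lemma}

\begin{proof}
Put $\delta=\sqrt{D/R}$. We must show that $\int M/R\le C\sqrt\delta$. In the supremum, the term $|\theta-\theta'|^{3/4}$ contributes at most $\delta^{3/4}$. The term $|m(\theta')|^{-1}$ contributes at most $\sqrt\delta$ when $|m(\theta')|>\delta^{-1/2}$. For each remaining $m$, the angles $\theta'$ with $m(\theta')=m$ lie in an arc $J_m$ of length $CR^{-1/6}/|m|$, by \eqref{eq:dir}. Moreover
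\[
\int\sup_{\theta'\in J_m}\frac{d\theta}{1+|\theta-\theta'|^2/\delta^2}\le|J_m|+\pi\delta .
\]
These vectors therefore contribute at most
\[
C\sum_{0<|m|\le\delta^{-1/2}}\Big(\frac{R^{-1/6}}{|m|^2}+\frac\delta{|m|}\Big)\le CR^{-1/6}\log R+C\sqrt\delta .
\]
This is at most $C\sqrt\delta$, because $\sqrt\delta\ge R^{-3/20}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Both claims are trivial unless $r/R$ is small, so assume that it is. Put $D_*=r^{4/7}R^{3/7}$. Then $r/D_*$ is small too.

Let $D_*\le D\le R$, and let $y\in\R^2$ satisfy $D/2\le d(y)\le4D$. For a small constant $c_1$, the lattice points of $B_{C_2c_1D}(y)$ lie in $E'$ and satisfy $t_{\theta(y)}\le CD$. By Lemma \ref{lem:cap}, \eqref{eq:round} and $M\ge D/2$, the function $v$ is within $CM(\theta(y),D)$ of a translate on this ball. By Lemma \ref{lem:stab}, the ball $B_{c_1D}(y)$ contains at most $CrM(\theta(y),D)$ points that are $r$-bad.

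Integrate this bound over $y$. Each site with $D\le d(x)\le2D$ is counted for a set of $y$ of area $\pi c_1^2D^2$. The Jacobian of the coordinates $(\theta,d)$ is at most $CR$. By Lemma \ref{lem:avg},
\[
\#\{x\ r\text{-bad}:D\le d(x)\le2D\}\le\frac{CrR}{D}\int_0^{2\pi} M(\theta,D)\,d\theta\le CrR^{7/4}D^{-3/4}.
\]
Summing over dyadic scales gives the same bound for all $r$-bad sites with $d(x)\ge D$.

At most $CRD_*$ sites of $E$ have depth less than $D_*$, and
\[
RD_*=rR^{7/4}D_*^{-3/4}=r^{4/7}R^{10/7}.
\]
So $E$ has at most $Cr^{4/7}k^{5/7}$ sites that are $r$-bad. Since $\#G_r\ge ck$, the first claim follows. The sites of $G_L$ have depth at least $cL$. The second claim follows from the bound at depth $cL$ if $cL\ge D_*$, and from the bound on all of $E$ otherwise.
\end{proof}

We turn to the lower bounds. For a primitive vector $m$, let $\theta_m$ be the angle with $n_{\theta_m}=\hat m$. Put $\zeta_m=\zeta_{\theta_m}$ and $H=H_m=\gamma_{\theta_m}/|m|\asymp R/|m|$. Then
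\begin{equation}\label{eq:taylor}
q(x)=H\,m\cdot(x-\zeta_m)+\tfrac12(x-\zeta_m)^TA(x-\zeta_m).
\end{equation}
Distinct primitive vectors satisfy
\begin{equation}\label{eq:sep}
|\hat m-\hat m'|\ge\frac1{|m||m'|}.
\end{equation}

For part (a) of Theorem \ref{thm:lower} we take $Q=R^{1/7}$, $\ell=R^{3/7}$ and $Q\le|m|\le2Q$, so that $H\asymp\ell^2$. Near $\zeta_m$ we use coordinates $(\sigma,y)$ and a rescaled error $W$, defined by
\[
x=\zeta_m+\sqrt H\,(\sigma\hat m^\perp-y\hat m),\qquad W=\frac{w-g(\theta_m)}{H}.
\]
Suppose that $m(\theta')\ne m$. Since $|m|=o(R^{1/6})$, \eqref{eq:dir} and \eqref{eq:sep} give $|m(\theta')|^{-1}\le CQ|\theta'-\theta_m|$. Also $s^{3/4}\le C(1/Q+Qs)$ for $0\le s\le\pi$. Hence
\[
M(\theta_m,D)\le CR\big(1/Q+Q\sqrt{D/R}\big)=C\ell^2\big(1+\sqrt{D/\ell}\big).
\]
As $t_{\theta_m}\asymp\ell y$ in $\tilde E$, Lemma \ref{lem:cap} with $D=\ell(1+y)$ gives
\begin{equation}\label{eq:growth}
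|W|\le C\sqrt{1+y}\qquad\text{on }E'\cup\partial E'.
\end{equation}

\begin{lemma}\label{lem:bump}
Suppose that $\Tr A=3$, and let $K\ge1$. There is $\alpha=\alpha(A,K)>0$ such that the following holds for large $R$. If $m$ is primitive, $Q\le|m|\le2Q$ and $\dist(m\cdot\zeta_m,\Z)\le\alpha$, then $W\ge\alpha$ on the disc $\sigma^2+(y-K)^2\le(K/4)^2$.
\end{lemma}

\begin{proof}
If not, there is a sequence of examples with $R\to\infty$ and $\dist(m\cdot\zeta_m,\Z)\to0$, together with sites $x_*$ in the disc such that $\limsup W(x_*)\le0$. Pass to a subsequence along which $\hat m$ converges and the coordinates of $x_*$ tend to $(\sigma_0,y_0)$. Let $a>0$ be the limit of $(\hat m^\perp)^TA\hat m^\perp$.

Fix a large $T$, and consider $x\in\partial E'$ with $\sigma^2+y^2\le4T^2$. Such points have $y=o(1)$. Apply Lemma \ref{lem:shell} with $\nu=\hat m$. Here $|\nu-n|=O(\ell/R)$, so $\beta=O(R^{-13/84})=o(1/Q)$ and $R\beta=o(H)$. Also $\gamma=\gamma_{\theta_m}+O(\ell)$. By Proposition \ref{prop:renew}(b),
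\[
\psi(|m|t+|m|\beta)-o(1)\le W(x)\le\psi(|m|t-|m|\beta)+o(1).
\]
Since $|m|t\,\ell/R\to0$, we have $|m|t=-q(x)/H+o(1)$. By \eqref{eq:taylor}, this is congruent to $-a\sigma^2/2+o(1)$ modulo $1$. Thus $W(x)-\psi(-a\sigma^2/2)\to0$, uniformly as long as $a\sigma^2/2$ stays away from $\Z$.

Start the walk at $x_*$ and stop it on leaving $E'\cap\{\sigma^2+y^2<T^2\}$. Since $\Delta w=e-3\le0$, we have $W(x_*)\ge\Ex W(X_\tau)$. By Donsker's theorem, the exit point converges in law to the Brownian exit point from the half-disc of radius $T$. The semicircle has probability $O(1/T)$, and $|W|\le C\sqrt T$ at the exit point by \eqref{eq:growth}. Letting $R\to\infty$ and then $T\to\infty$, we obtain
\[
\liminf W(x_*)\ge\int_0^\infty\big[P_{y_0}(\sigma-\sigma_0)+P_{y_0}(\sigma+\sigma_0)\big]\,\psi(-a\sigma^2/2)\,d\sigma ,
\]
where $P_y(\sigma)=y/(\pi(y^2+\sigma^2))$ is the Poisson kernel.

With $b=y_0^2+\sigma_0^2$, the reciprocal of the bracket is a positive multiple of $b+\sigma^2-4\sigma_0^2\sigma^2/(b+\sigma^2)$. This increases with $\sigma$, because $4\sigma_0^2\le b$ on the disc. After the substitution $s=a\sigma^2/2$, the integral becomes $\int_0^\infty(\frac12-s+\lfloor s\rfloor)\varrho(s)\,ds$ with $\varrho$ integrable and strictly decreasing. Each interval $[j,j+1]$ contributes a positive amount. This contradicts $\limsup W(x_*)\le0$.
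\end{proof}

\begin{lemma}\label{lem:equi}
Fix $0<\alpha<1/2$. For large $R$, at least $c\alpha Q^2$ primitive vectors $m$ with $Q\le|m|\le2Q$ satisfy $\dist(m\cdot\zeta_m,\Z)\le\alpha$.
\end{lemma}

\begin{proof}
We have $m\cdot\zeta_m=m\cdot p+Rh(m)$, where $h(x)=\sqrt{2x^TA^{-1}x}$. For $x_2\ne0$ the function $h(\cdot,x_2)$ is analytic and is not a polynomial. So there is a closed axis-parallel square $\mathcal S\subset\{1<|x|<2\}$ on which $\partial_1^9h\ne0$. By homogeneity, $R|\partial_1^9h|\asymp RQ^{-8}=1/Q$ on $Q\mathcal S$.

Van der Corput's estimate \cite[Theorem 5.13]{Ti} states that if $|\phi^{(9)}|\asymp\lambda$ on an interval of length $X\ge1$, then the sum of $\exp(2\pi i\phi)$ over its integers is $O(X\lambda^{1/510}+X^{127/128}\lambda^{-1/510})$. Apply this on each row. For fixed integers $j\ne0$ and $n\ge1$ it gives, uniformly in $p$,
\[
\sum_{m\in Q\mathcal S\cap n\Z^2}\exp\big(2\pi ij(m\cdot p+Rh(m))\big)=o(Q^2).
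\]
By M\"obius inversion the same holds for the sum over primitive $m\in Q\mathcal S$, since the terms with $n>n_0$ contribute $O(Q^2/n_0)$. The number of such $m$ is asymptotic to $6\pi^{-2}|\mathcal S|Q^2$. By Weyl's criterion, the numbers $m\cdot\zeta_m$ become equidistributed modulo $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(a)]
Since $\Delta o_A\le3=\Tr A$, the periodic part of $o_A$ is superharmonic, and hence constant. So $\Delta o_A\equiv3$, and two translates differ by an affine function with integer slope. A site with $e\ne3$ is $r$-bad for every $r\ge2$. The upper bound thus follows from Theorem \ref{thm:upper}, as $\#(E\setminus G_2)\le CR$. For both lower bounds it suffices to find $cR\ell=ck^{5/7}$ sites with $e\ne3$ and depth at least $c\ell$.

\emph{Step 1: spreading the disturbance along a chord.} Fix an integer $N\ge C_1$ with $\sqrt N\ge4C_1$. Let $K$ be a large constant, and let $m$ be as in Lemma \ref{lem:bump}. Let $I$ be the segment $\{y=K,\ |\sigma|\sqrt H\le R^{5/7}\}$, and let $\mathcal N$ be the set of sites within distance $K\sqrt H/4$ of $I$. On $\mathcal N$ the quadratic term in \eqref{eq:taylor} is at most $CR\ell$. So for large $K$ these sites have depth $\asymp K\ell$ and lie in $E'$.

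By \eqref{eq:round}, there is a translate $\tilde o$ such that $h=v-\tilde o$ satisfies $h=HW+O(R^{5/7})=H(W+o(1))$ on $\mathcal N$. By \eqref{eq:growth}, $|h|\le C\sqrt KH$ there. For $z\in I$ define the continuous function
\[
\phi(z)=\min_{x\in\mathcal N}\Big(h(x)+\frac{|x-z|^2}{2N}\Big)-\frac{\dist(z,\Z^2)^2}{2N}.
\]
A minimizer $x$ satisfies $|x-z|\le CK^{1/4}\sqrt H$. We fix $K=K(A)$ so large that this is at most $K\sqrt H/8$. From now on $K$ and $\alpha$ are absorbed into the constants.

We claim that $\phi$ is concave. Fix $z\in I$ and a minimizer $x$. By Proposition \ref{prop:touch}, $h$ is affine on $B_4(x)$, with a slope $\xi\in\Z^2$. So there is a constant $b$ such that
\[
h(x')+\frac{|x'-z'|^2}{2N}=\xi\cdot z'+b+\frac{|x'-(z'-N\xi)|^2}{2N}\qquad(x'\in B_4(x),\ z'\in I).
\]
Minimality forces $x$ to be a lattice point nearest to $z-N\xi$. As $N\xi\in\Z^2$, this gives $\phi(z)=\xi\cdot z+b$. If $|z'-z|\le1$, a lattice point nearest to $z'-N\xi$ lies in $B_4(x)$, and so $\phi(z')\le\xi\cdot z'+b$. A continuous function on a segment that has a local affine support from above at every point is concave. This proves the claim.

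At the midpoint of $I$ the minimizer lies in the disc of Lemma \ref{lem:bump}, so $\phi\ge(\alpha-o(1))H$ there. At the endpoints, $\phi\ge-CH$. By concavity, $\phi\ge\alpha H/2$ on a concentric subsegment of length $cR^{5/7}$. If $z$ lies on this subsegment and $x$ is a site nearest to $z$, then $h(x)\ge\phi(z)\ge\alpha H/2$.

Every ray of angle $\theta$ with $|\theta-\theta_m|\le cR^{-2/7}$ meets the subsegment. For these angles $|g(\theta)-g(\theta_m)|\le CR^{11/14}=o(H)$, by \eqref{eq:g}. If $c$ is small, these arcs of angles are disjoint for different $m$, by \eqref{eq:sep}. Lemma \ref{lem:equi} supplies at least $cR^{2/7}$ of them. We obtain a set $\Theta$ of angles with $|\Theta|\ge c$ and, for each $\theta\in\Theta$, a site $x_\theta$ within distance $1$ of the ray of angle $\theta$, such that
\begin{equation}\label{eq:high}
t_\theta(x_\theta)\asymp\ell,\qquad w(x_\theta)-g(\theta)\ge c\ell^2 .
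\end{equation}

\emph{Step 2: counting missing grains.} Let $\ep>0$ be a small constant. Note that $R^{3/4}\ell^{1/4}=\ell^2$. By Lemma \ref{lem:avg} and Markov's inequality, there is $\Theta'\subset\Theta$ with $|\Theta'|\ge|\Theta|/2$ on which
\[
M(\theta,\ep\ell)\le C\ep^{1/4}\ell^2,\qquad M(\theta,\ell/\ep)\le C\ep^{-1/4}\ell^2 .
\]
Here $C$ does not depend on $\ep$. For $\theta\in\Theta'$, let $Y_\theta$ be the set of sites in $B_{\ell/\ep}(x_\theta)$ with $t_\theta>\ep\ell$. For large $R$, the sites of $Y_\theta\cup\partial Y_\theta$ have depth at least $\ep\ell/2$, and so lie in $E'$.

Run the walk from $x_\theta$ until it leaves $Y_\theta$. If it exits where $t_\theta\le\ep\ell$, then $w-g(\theta)\le C\ep^{1/4}\ell^2$ at the exit point, by Lemma \ref{lem:cap}. Any other exit has probability at most $C\ep$ in total, by Proposition \ref{prop:rw}(c), and then $w-g(\theta)\le C\ep^{-1/4}\ell^2$. Hence $\Ex\,w(X_\tau)-g(\theta)\le C\ep^{1/4}\ell^2$. Fix $\ep$ so that this is at most half of the lower bound in \eqref{eq:high}. By \eqref{eq:green}, the Cauchy--Schwarz inequality and Proposition \ref{prop:rw}(b),
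\[
c\ell^2\le\sum_{x\in Y_\theta}\mathcal G(x_\theta,x)(3-e(x))\le C\ell\,\big(\#\{x\in Y_\theta:e(x)\ne3\}\big)^{1/2}.
\]
So $Y_\theta$ contains at least $c\ell^2$ sites with $e\ne3$. A given site belongs to $Y_\theta$ only for $\theta$ in an arc of length $C\ell/R$. Integrating over $\Theta'$ yields at least $cR\ell$ such sites.
\end{proof}

For part (b) we need a converse to Lemma \ref{lem:stab}: where bad points are rare, $w$ is nearly affine.

\begin{lemma}\label{lem:conv}
There is $c_2=c_2(A)>0$ with the following property. Let $D$ be large, $T\ge1$ and $1/D\le\eta\le1$. Let $I$ be a segment of length at most $TD$ whose $D$-neighborhood lies in $\tilde E$. Suppose that this neighborhood contains at most $\eta^2D^2$ points that are $r_0$-bad, and that $w$ is within $M$ of an affine function on it. Then $w$ is within $C(A,T)\,\eta(M+D^2)$ of an affine function on the $c_2D$-neighborhood of $I$.
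\end{lemma}

\begin{proof}
Let $h$ be $w$ minus the given affine function, let $M'=M+D^2$, and fix $x_0\in I$. By Proposition \ref{prop:rw}(a), $h$ changes by at most $CM'/D$ across each edge in $B_{3D/4}(x_0)$. Let $\chi$ be a smooth cutoff on the scale $D$, equal to $1$ on $B_{D/2}(x_0)$ and supported in $B_{2D/3}(x_0)$. Then $|\Delta(\chi h)|\le CM'/D^2$. Put $\nabla_ih(x)=h(x+b_i)-h(x)$. By Plancherel's theorem,
\[
\|\nabla_i\nabla_j(\chi h)\|_2\le C\|\Delta(\chi h)\|_2\le CM'/D .
\]
At an $r_0$-good point $\nabla_i\nabla_jh=0$, by Proposition \ref{prop:LPS}. The Cauchy--Schwarz inequality now gives
\[
\sum_{B_{D/4}(x_0)}|\nabla_i\nabla_jh|\le C\eta M'\qquad(i,j\in\{1,2\}).
\]

Let $y_0\in\Lambda$ be nearest to $x_0$. Consider the array $h_{ij}=h(y_0+ib_1+jb_2)$, $|i|,|j|\le cD$, whose points lie in $B_{D/4}(x_0)$. Along some row $j_0$ the absolute second differences sum to at most $C\eta M'/D$, so $h_{ij_0}$ is within $C\eta M'$ of an affine function of $i$. The same holds along some column $i_0$. Also $|h_{ij}-h_{ij_0}-h_{i_0j}+h_{i_0j_0}|\le\sum|\nabla_1\nabla_2h|\le C\eta M'$. Hence $h$ is within $C\eta M'$ of an affine function on the array. The bound across edges and $\eta\ge1/D$ extend this to all sites of a ball $B_{2c_2D}(x_0)$.

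Finally, take centers $x_0$ spaced $c_2D$ apart along $I$. There are $O(T)$ of them, and consecutive affine functions differ by at most $C\eta M'$ on a ball of radius $c_2D$. So any one of these functions serves on the whole $c_2D$-neighborhood of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(b)]
We may assume $\ep<1/10$. Now put $Q=R^{1/3-2\ep}$ and $D=R^{1/3}$. Let $m$ be primitive with $Q\le|m|\le2Q$, so that $\sqrt H\asymp R^{1/3+\ep}$. Choose $j\in\Z$ and $\zeta'\in\partial\tilde E$ with
\[
m\cdot\zeta'=j+\tfrac12\in[m\cdot\zeta_m-2,\ m\cdot\zeta_m-1].
\]
By \eqref{eq:taylor}, $|\zeta'-\zeta_m|\le C\sqrt H$. Subtracting \eqref{eq:taylor} at $\zeta'$ from \eqref{eq:taylor} at $x$ shows that $|q(x)/H-m\cdot x+j+\frac12|<\frac12$ on the ball $B=B_{c\sqrt H}(\zeta')$, for $c$ small. Thus $E$ coincides in $B$ with the lattice half-plane $\{s>0\}$, where $s(x)=(j+\frac12-m\cdot x)/|m|$.

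We claim that $B\cap\{s\ge D\}$ contains at least $R^{-\ep}D^2$ points that are $r_0$-bad. Suppose not. Let $K$ be a large constant. As $|m|=o(D)$, there is $z\in\Z^2$ with $m\cdot z=0$ and $KD\le|z|\le2KD$. Let $B'$ be the ball concentric with $B$ of half its radius, and put
\[
h(x)=v(x+z)-2v(x)+v(x-z).
\]
On $B'$ and its outer boundary, $h=0$ where $s<0$, and $|\Delta h|\le6$ where $s>0$. Also $|h|\le CR$ there for large $R$, by \eqref{eq:crude}.

Let $x\in B'$ have $s(x)\ge2D$. Apply Lemma \ref{lem:conv} to the segment $[x-z,x+z]$ a total of $\lceil1/\ep\rceil$ times, with radii $D,c_2D,c_2^2D,\dots$, starting from \eqref{eq:crude}. Each application replaces $M$ by $O(R^{-\ep/2}(M+D^2))$. So $w$ is within $o(D^2)$ of an affine function on the segment, and
\begin{equation}\label{eq:second}
h(x)=z^TAz+o(D^2)\qquad(x\in B',\ s(x)\ge2D).
\end{equation}

Start the walk at a site $x$ within distance $3D$ of $\zeta'$ with $2D\le s(x)\le2D+1$. Stop it on leaving $B'\cap\{0<s<6D\}$. Since $s(X_i)$ and $s(X_i)^2-i/2$ are martingales, the walk stops in $\{s\ge6D\}$ with probability at most $2/5$, and $\Ex\tau\le CD^2$. By Proposition \ref{prop:rw}(c) and the strong Markov property, it stops outside $B'$ with probability at most $\exp(-cR^\ep)$. Now \eqref{eq:green} and \eqref{eq:second} give
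\[
z^TAz\le\tfrac25\,z^TAz+CD^2
\]
for large $R$, with $C$ independent of $K$. Since $z^TAz\ge cK^2D^2$, this is false for large $K$. The claim follows.

There are at least $cQ^2$ choices of $m$. Their balls $B$ are disjoint, because by \eqref{eq:sep} the points $\zeta_m$ are at least $cR/Q^2=cR^{1/3+4\ep}$ apart. We have thus found at least $cQ^2R^{-\ep}D^2=cR^{4/3-5\ep}$ points that are $r_0$-bad, all of depth at least $cD$. For $r_0\le r\le k^{1/7}$ they lie in $G_r$ and are $r$-bad. Hence $f(k,r)\ge ck^{-1/3-5\ep/2}$, which suffices because $\ep$ was arbitrary.
\end{proof}

\section{Open Questions}

When $\Tr A<3$, our results place the decay exponent of $f(k,r)$, for fixed large $r$, between $2/7$ and $1/3$, but they do not determine it. Lemma \ref{lem:bump} uses that $w$ is superharmonic, which need not hold for smaller trace. Can a flat piece of the boundary always raise the odometer at a distance, or does the exponent depend on $A$?

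We have not shown that the factor $r^{4/7}$ in Theorem \ref{thm:upper} is optimal. If the defect lines travel in tight bundles, the true dependence on $r$ could be weaker. Finally, the identity matrix does not belong to $\Gamma^+$, so the question from \cite{Mel} about the identity element of a disc lies outside these methods.

\begin{thebibliography}{99}

\bibitem{Fel} W. M. Feldman, \emph{Homogenization of the oscillating Dirichlet boundary condition in general domains}, J. Math. Pures Appl. \textbf{101} (2014), 599--622.

\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{GM} D. G\'erard-Varet and N. Masmoudi, \emph{Homogenization and boundary layers}, Acta Math. \textbf{209} (2012), 133--178.

\bibitem{Kai} R. Kaiser, \emph{On the central square of constant height of the identity sandpile in square boxes with wired boundary conditions}, arXiv:2612.11003.

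\bibitem{KS} N. Kalinin and M. Shkolnikov, \emph{Tropical curves in sandpiles}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 125--130.

\bibitem{Ken} T. Kennedy, \emph{The first order correction to the exit distribution for some random walks}, arXiv:1509.01616.

\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{LPS} L. Levine, W. Pegden and C. K. Smart, \emph{The Apollonian structure of integer superharmonic matrices}, Ann. of Math. \textbf{186} (2017), 1--67.

\bibitem{Mel} A. Melchionna, \emph{The sandpile identity element on an ellipse}, Discrete Contin. Dyn. Syst. \textbf{42} (2022); arXiv:2007.05792.

\bibitem{PS} W. Pegden and C. K. Smart, \emph{Stability of patterns in the Abelian sandpile}, Ann. Henri Poincar\'e \textbf{21} (2020), 1383--1399.

\bibitem{Sie} D. Siegmund, \emph{Corrected diffusion approximations in certain random walk problems}, Adv. in Appl. Probab. \textbf{11} (1979), 701--719.

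\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}

\end{document}
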